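\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\len}{len}
\newcommand{\SSH}{\mathrm{SSH}^{\aleph_1}}

\title{On Ordinal Gaps Containing\\ Measurables of the Core Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$, with a weak form of the Singular Cardinal Hypothesis holding below it. Gitik bounded the strength of $2^\kappa\ge\kappa^{+\omega_1^\ell}$ from below, assuming for $\ell>1$ that the core model has no measurable cardinal in the gap. We give lower bounds without this assumption. They determine the exact consistency strength of all gaps from $\omega_1^\omega$ up to $\omega_2$. We also show that if there is no inner model with a strong cardinal and Shelah's Strong Hypothesis holds at cofinality $\aleph_1$, then $\pcf a$ has order type less than $\omega_1^2$ for every countable set $a$ of regular cardinals above $2^{\aleph_1}$.
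\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the ordinal gaps left unsettled in \cite{G1}. As there, we assume throughout that there is no inner model with a strong cardinal, and $K$ denotes the core model. The order $o(\alpha)$ is computed in $K$, while $\alpha^{+\xi}$ means $|\alpha|^{+\xi}$ as computed in $V$. Products and powers inside such an exponent are ordinal operations.

Write $\SSH_{<\kappa}$ for the statement that $\pp\tau=\tau^+$ for every singular $\tau<\kappa$ of cofinality $\aleph_1$. It follows from GCH below $\kappa$. Define $\SSH_{\le\lambda}$ similarly. Our lower bounds have the form
\[
R_\kappa(\xi):\qquad \{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+\xi+1}\}\text{ is unbounded in }\kappa .
\]

Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$ with GCH below it. Gitik \cite[Theorems 1 and 3]{G1} showed that $2^\kappa\ge\kappa^{+\delta^\ell}$ requires extenders of the corresponding length when $\delta<\kappa$ is a cardinal of uncountable cofinality, except in the case $\delta=\aleph_1$, $\ell>1$. For that case, and for other products ending in $\omega_1$, his Theorem 1.20 needs a further hypothesis on the gap $\xi$:
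\[
(\mathrm M)\qquad K\text{ has no measurable cardinal between }\kappa\text{ and }\kappa^{+|\xi|^+}.
\]
Question 2 of \cite{G1} asks whether (M) can be dropped. To our knowledge, without (M) no gap below $\omega_2$ was known to need more than the gap $\omega_1$ does. We prove the following.

\begin{main}\label{A}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$, assume $\SSH_{<\kappa}$, and let $1\le\ell<\omega$. If $2^\kappa\ge\kappa^{+\omega_1^{2\ell-1}}$, then $R_\kappa(\omega_1^\ell)$ holds.
\end{main}

The loss in the exponent disappears at $\omega_1^\omega$, where the bound meets the forcing of \cite[Theorem 2.3]{G1}, which is based on \cite{G2}.

\begin{main}\label{B}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$, assume $\SSH_{<\kappa}$, and let $\omega_1^\omega\le\xi<\omega_2$. If $2^\kappa\ge\kappa^{+\xi}$, then for every $n<\omega$ the set $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+\omega_1^n}\}$ is unbounded in $\kappa$. This is the exact consistency strength.
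\end{main}

Following \cite{G1}, a \emph{kind} is a finite product $\delta_1\cdots\delta_m$ of cardinals $\delta_1\ge\dots\ge\delta_m$ of uncountable cofinality. Suppose that the hypothesis at cofinality $\aleph_1$ also holds inside the gap. This is a consequence of (M), but it allows measurables in the gap. We can then treat every kind, and only one factor $\omega_1$ is lost.

\begin{main}\label{C}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$, let $\xi<\kappa$ be a kind, and put $\lambda^*=\kappa^{+\xi\cdot\omega_1}$. If $2^\kappa\ge\lambda^*$ and $\SSH_{\le\lambda^*}$ holds, then $R_\kappa(\xi)$ holds.
\end{main}

The lost factor comes from countable sets with uncountable pcf. For a countable $a$ above $2^{\aleph_2}$, Theorem 2 of \cite{G1} gives $\otp(\pcf a)<\omega_2$. Under the hypothesis at cofinality $\aleph_1$ the bound is much smaller.

\begin{main}\label{D}
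Let $a$ be a countable set of regular cardinals above $2^{\aleph_1}$. Then at most countably many limit points $\lambda$ of $\pcf a$ satisfy both $\cf\lambda=\aleph_1$ and $\pp\lambda=\lambda^+$. In particular, $\SSH_{\le\max\pcf a}$ implies $\otp(\pcf a)<\omega_1^2$.
\end{main}

Gitik's preprint \cite{G4} presents a model in which this order type is $\omega_1+1$, and asks about going beyond $\omega_1^2$. (That preprint is quoted from memory, and nothing below depends on it.)

We do not settle Question 2 of \cite{G1} completely; the gap $\omega_1^2$ itself remains open. Also, the conclusions in \cite{G1} carry an additional ``$+1$'' after $\alpha^{+\xi+1}$. We do not claim it in $R_\kappa(\xi)$, and it makes no difference to Theorem \ref{B}. For the other known cases see the survey \cite{G3}.

Section 1 contains all the core model theory that we use, and the proof of Theorem \ref{D}. The idea of combining covering at non-overlapped cardinals with Shelah's Localization Theorem is due to Gitik and Mitchell \cite[3.24]{GM}; see also \cite[1.3, 1.4]{G1}, \cite{Sch} and \cite{GSS}. Theorems \ref{A}--\ref{C} are proved in Section 2. From \cite{G1} we take the device of removing the generator of $\kappa^+$ and passing to successors of limit points. The new step is to iterate this into a decreasing sequence of pcf-closed sets. One can climb this sequence either beneath a single extender of $K$ or along cardinals that no extender overlaps. Section 3 describes what is left.

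\section{On Successors of Singular Cardinals}

Call a set $b$ of regular cardinals \emph{small} if $2^{|b|}<\min b$. We use the following results of Shelah \cite{Sh}; for (P1)--(P4) see also \cite{AM}. In (P1)--(P3), $a$ is small and $\Omega=\pcf a$.

\begin{itemize}
\item[(P1)] $|\Omega|\le 2^{|a|}$, and $\pcf$ is the closure operator of a topology on $\Omega$. Every nonempty closed set has a largest element.
\item[(P2)] Every $x\in\Omega$ has a generator $b_x\subseteq\Omega$, with $\max\pcf b_x=x$ and $x\notin\pcf(\Omega\setminus b_x)$.
\item[(P3)] (Localization.) If $B\subseteq\Omega$ and $x\in\pcf B$, then $x\in\pcf B_0$ for some $B_0\subseteq B$ with $|B_0|\le|a|$.
\item[(P4)] Suppose that $B$ is small with no largest element, $\mu=\sup B$, and $\mu^+\notin\pcf B$. Then any $\mu^+$ members of $\prod B$ have a strict upper bound modulo bounded sets. (Indeed $\prod B/J_{<\mu^{++}}[B]$ is $\mu^{++}$-directed, and here that ideal contains only bounded sets.)
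\item[(P5)] If $\lambda$ is singular of uncountable cofinality and $\pp\lambda>\lambda^+$, then $\pp\mu>\mu^+$ for a club of $\mu<\lambda$. So $\SSH$ up to a given cardinal implies $\pp\tau=\tau^+$ for all singular $\tau$ of uncountable cofinality up to that cardinal.
\item[(P6)] If $\kappa$ is a strong limit cardinal of cofinality $\aleph_0$, $\zeta<\kappa$ and $2^\kappa\ge\kappa^{+\zeta}$, then every regular $x\in(\kappa,\kappa^{+\zeta})$ lies in the pcf of a countable set of regular cardinals below $\kappa$ \cite[II 2.3 and IX 5.9]{Sh}.
\end{itemize}

The space $\Omega$ is Hausdorff: if $x<y$, then $b_x$ and $\Omega\setminus\pcf b_x$ are disjoint neighborhoods of $x$ and $y$. It is compact: if a family of nonempty closed sets is closed under finite intersections, then the least of their maxima belongs to all of them. Hence $\Omega$ is a regular space.

\begin{defn}
A nonempty small set $B$ with no largest element \emph{converges} if $(\sup B)^+\in\pcf B'$ for every cofinal $B'\subseteq B$. A small set is \emph{tame} if each of its nonempty subsets with no largest element converges.
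\end{defn}

It suffices to test sets $B'$ of order type $\cf(\sup B)$. In particular, $B$ converges if $\pp(\sup B)=(\sup B)^+$. If $B\subseteq\Omega$ converges, then $(\sup B)^+\in\Omega$, and every neighborhood of $(\sup B)^+$ contains a final segment of $B$.

\begin{lem}\label{size}
If $c$ is small and $T\subseteq\pcf c$ is tame, then $|T|\le|c|$.
\end{lem}

\begin{proof}
We may assume that $c$ is infinite. We first show, by induction on $\otp B$, that $\max\pcf B\le(\sup B)^+$ for every nonempty $B\subseteq T$. The successor step is trivial. If $B$ has no largest element and $\mu=\sup B$, then $B$ is covered by $b_{\mu^+}$ together with a proper initial segment of $B$, and the induction hypothesis applies to that segment.

Now suppose that $B\subseteq T$ has order type $|c|^+$, and let $\mu=\sup B$. Then $\mu^+\in\pcf B$. By (P3), $\mu^+\in\pcf B_0$ for some bounded $B_0\subseteq B$. This gives $\mu^+\le(\sup B_0)^+<\mu$, a contradiction.
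\end{proof}

We turn to $K$. As in \cite{GM}, $o(\alpha)$ is the order type of the set of indices of total extenders with critical point $\alpha$ on the sequence of $K$, and $\len E$ is the natural length of $E$. Two basic facts are needed.

\begin{itemize}
\item[(K1)] $K$ satisfies GCH, and $(\tau^+)^K=\tau^+$ for every singular cardinal $\tau$ (weak covering; see for example \cite{JS}).
\item[(K2)] If $\alpha<\beta$ and $\beta$ is measurable in $K$, then $o(\alpha)<\beta$. Otherwise iterating a measure on $\beta$ would give an inner model with a strong cardinal.
\end{itemize}

We also need the covering lemma in the form of \cite[\S1.2]{GM}. Let $\mu$ be singular with $2^{\cf\mu}<\mu$, and let $\chi$ be a large regular cardinal. A \emph{precovering set} is an $X\prec(H_\chi,\in,K\cap H_\chi)$ of size $2^{\cf\mu}$ which has $\mu$ as an element and is closed under sequences of length $\cf\mu$. Every element of $H_\chi$ belongs to such a set. Let $\pi$ be the inverse of the transitive collapse of $X$, write $\bar x=\pi^{-1}(x)$, and let $\bar K$ be the collapse of $K\cap X$. Comparing $K$ with $\bar K$ gives one of the following.

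\begin{itemize}
\item[(C1)] $X\cap\mu\subseteq y$ for some $y\in K$ of cardinality less than $\mu$.
\item[(C2)] The main branch of the iteration of $K$, after its last drop, is a linear iteration $\langle M_i\mid i\le\theta\rangle$, and $M_\theta$ agrees with $\bar K$ below $\bar\mu$. Moreover, for some $\rho\in X\cap\mu$:
\begin{itemize}
\item[(a)] The intervals $[\crit E,\len E)$, for the extenders $E$ used, are pairwise disjoint and increasing, and each is bounded in $\bar\mu$.
\item[(b)] Each $M_i$ is the hull, under its canonical Skolem function, of the ordinals below $\bar\rho$ and the generators of the extenders used before stage $i$. The iteration maps preserve these Skolem functions.
\item[(c)] Let $\bar h$ be the Skolem function of $M_\theta$. There is a partial function $h:\mu^{<\omega}\to\mu$ in $K$ such that $\pi(\bar h(s))=h(\pi(s))$ whenever $s\in\bar\mu^{<\omega}$ and $\bar h(s)\in\bar\mu$.
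\end{itemize}
\end{itemize}

If $K$ has no measurable in $(\eta,\mu]$ for some $\eta<\mu$, then (C1) holds for every precovering set. This is shown in the proof of the covering lemma without indiscernibles in \cite[\S1.2]{GM}.

The next lemma is implicit in \cite{GM} and \cite{G1}. We prove it in the form that we need.

\begin{lem}\label{cover}
Let $B$ be a small set of order type $\cf\mu$, cofinal in a singular cardinal $\mu$. Suppose that $\mu^+\notin\pcf B$, and let $\eta<\mu$.
\begin{itemize}
\item[(1)] $K$ has a measurable cardinal in $(\eta,\mu]$.
\item[(2)] If $B=\{\tau^+\mid\tau\in S\}$ for a set $S$ of singular cardinals, then there are $\tau\in S$ and $\nu\in(\eta,\tau)$ with $o(\nu)\ge\tau^+$.
\end{itemize}
\end{lem}

\begin{proof}
There are at most $\mu^+$ sets $y\in K$ with $y\subseteq\mu$ and $|y|<\mu$. By (P4) there is $g\in\prod B$ such that, for each of them, $g(t)>\sup(y\cap t)$ for all large $t\in B$. Take a precovering set $X$ with $g\in X$. Then $B$ and the range of $g$ are contained in $X$, so (C1) fails. This proves (1), and shows that (C2) holds for $X$.

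\begin{claim}\label{hull}
Let $\tau\in S$ be above $\rho$, and let $\gamma\in X\cap(\tau,\tau^+)$. If no extender $E$ used in (C2) has $\crit E<\bar\tau$ and $\len E>\bar\gamma$, then $X\cap\tau^+\subseteq h[\gamma^{<\omega}]$.
\end{claim}

\begin{proof}
Let $i$ be least such that the iteration map $j:M_i\to M_\theta$ is the identity below $\bar\tau$. The extenders used before stage $i$ have critical points below $\bar\tau$, so their lengths are at most $\bar\gamma$. By (a), $j$ fixes their generators. It also fixes the ordinals below $\bar\rho$. By (b), the range of $j$ is therefore contained in the hull $\bar h[\bar\gamma^{<\omega}]$.

Let $\beta\in X\cap\tau^+$. By (K1), $\bar\beta$ is the order type of a well-ordering $W\subseteq\bar\tau\times\bar\tau$ in $\bar K$. The models $M_i$ and $M_\theta$ have the same subsets of $\bar\tau$, so $W\in M_i$. The hull contains $j(W)$ and $\bar\tau$. Hence it contains $W=j(W)\cap(\bar\tau\times\bar\tau)$ and its order type $\bar\beta$. Now apply (c).
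\end{proof}

For $\tau\in S$, let $E_\tau$ be the extender used with $\crit E_\tau<\bar\tau<\len E_\tau$, if there is one. It is unique by (a). Put $f(\tau)=\pi(\len E_\tau)$ if $E_\tau$ exists and $\pi(\len E_\tau)<\tau^+$, and put $f(\tau)=\tau+1$ otherwise. Then $f\in X$ by the closure of $X$.

There are at most $\mu^+$ partial functions $h':\mu^{<\omega}\to\mu$ in $K$, and each set $h'[f(\tau)^{<\omega}]$ has size at most $\tau$. By (P4) there is $f^*\in\prod_{\tau\in S}\tau^+$ such that, for each such $h'$, we have $f^*(\tau)\notin h'[f(\tau)^{<\omega}]$ for all large $\tau$. By elementarity we may take $f^*\in X$.

Apply this to $h'=h$. By Claim \ref{hull}, for all large $\tau\in S$ the extender $E_\tau$ exists and $\pi(\len E_\tau)>f(\tau)$. By the definition of $f$, this means that $\len E_\tau\ge(\bar\tau^+)^{\bar K}$. By the initial segment condition, restrictions of $E_\tau$ occur as total extenders on the sequence of $\bar K$, with indices cofinal in $(\bar\tau^+)^{\bar K}$. So $\nu_\tau=\pi(\crit E_\tau)$ satisfies $\nu_\tau<\tau$ and $o(\nu_\tau)\ge\tau^+$. Finally, (a) implies that the $\nu_\tau$ are cofinal in $\mu$.
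\end{proof}

\begin{defn}
An ordinal $\lambda$ is \emph{overlapped by} $\alpha$ if $\alpha<\lambda\le o(\alpha)$. It is \emph{overlapped} if there is such an $\alpha$.
\end{defn}

\begin{cor}\label{tame}
A small set $T$ is tame in each of the following cases.
\begin{itemize}
\item[(1)] $T\subseteq(\alpha,\lambda)$, where $\lambda$ is overlapped by $\alpha$.
\item[(2)] $T$ consists of successors of singular cardinals which are not overlapped.
\end{itemize}
\end{cor}

\begin{proof}
In case (1), $K$ has no measurable in $(\alpha,\lambda]$ by (K2), so Lemma \ref{cover}(1) applies. In case (2) use Lemma \ref{cover}(2).
\end{proof}

\begin{lem}\label{club}
If $\cf\lambda>\aleph_0$ and $\lambda$ is not overlapped, then the non-overlapped ordinals below $\lambda$ form a club.
\end{lem}

\begin{proof}
They are the closure points of $\alpha\mapsto o(\alpha)$. Let $\eta<\lambda$. By (K2), at most one $\alpha\le\eta$ has $o(\alpha)>\eta$, and for this $\alpha$ we have $o(\alpha)<\lambda$. So $\sup_{\alpha\le\eta}o(\alpha)<\lambda$, and the closure points form a club.
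\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Every subset of $\pcf a$ of size $\aleph_1$ is small, and by Lemma \ref{size} none is tame. By Corollary \ref{tame}(1), no limit point $\lambda$ of $\pcf a$ of cofinality $\aleph_1$ is overlapped. If such a $\lambda$ has $\pp\lambda=\lambda^+$, then $\lambda^+\in\pcf a$. By Corollary \ref{tame}(2), this happens for at most countably many $\lambda$. For the last assertion, a set of order type at least $\omega_1^2$ has uncountably many limit points of cofinality $\aleph_1$.
\end{proof}

\section{On the Strength of Ordinal Gaps}

In this section $\kappa$ is a strong limit cardinal of cofinality $\aleph_0$ and $\SSH_{<\kappa}$ holds. Fix cardinals $\kappa>\delta_1\ge\dots\ge\delta_n$ of uncountable cofinality, where $n\ge1$. Put
\[
\xi_0=\omega,\qquad \xi_{k+1}=\xi_k\cdot\delta_{k+1},\qquad \zeta=\xi_n .
\]
Thus $\xi_k=\delta_1\cdots\delta_k$ for $k\ge1$. Assume that $2^\kappa\ge\kappa^{+\zeta}$.

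By (P6) there is a set $a\subseteq\kappa$ of regular cardinals, with $|a|\le|\zeta|$, whose pcf contains every regular cardinal in $(\kappa,\kappa^{+\zeta})$. Since $\kappa$ is a strong limit, the pcf of a bounded subset of $\kappa$ is bounded in $\kappa$. So we may assume that $\min a>2^{2^{|\zeta|}}$. Now remove the generator of $\kappa^+$ from $a$, and let $\Omega=\pcf a$. Then:
\begin{itemize}
\item every subset of $\Omega$ is small;
\item $\Omega$ contains all regular cardinals in $(\kappa^+,\kappa^{+\zeta})$;
\item $\kappa^+\notin\Omega$.
\end{itemize}
Define
\[
A_0=a,\qquad A_{k+1}=\{(\sup c)^+\mid c\subseteq A_k,\ \otp c=\delta_{k+1}\},\qquad Z_k=\pcf A_k .
\]
A set $c\subseteq\Omega\cap\kappa$ of order type $\delta_{k+1}$ is bounded in $\kappa$, since $\cf\delta_{k+1}>\cf\kappa$. It converges, by $\SSH_{<\kappa}$ and (P5). By induction, $A_{k+1}\subseteq Z_k\cap\kappa$. So we have closed sets
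\[
\Omega=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_n .
\]

\begin{lem}\label{strength}
If $k\ge1$ and $Z_k$ contains a cardinal above $\kappa$, then $R_\kappa(\xi_k)$ holds.
\end{lem}

\begin{proof}
We first show by induction on $k$ that
\[
(*)\qquad \tau^+\in A_k\text{ and }\omega\le\eta<\tau\quad\text{imply}\quad\tau\ge\eta^{+\xi_k}.
\]
For $k=1$, the interval $(\eta,\tau)$ contains $\delta_1$ cardinals. If $\tau^+\in A_{k+1}$, then $\tau$ is the limit of an increasing sequence $\langle\tau_i\mid i<\delta_{k+1}\rangle$ of cardinals above $\eta$ with $\tau_i^+\in A_k$. By the induction hypothesis, $\tau_{i+1}\ge\tau_i^{+\xi_k}$. Hence $\tau_i\ge\eta^{+\xi_k\cdot i}$ for all $i$, and $\tau\ge\eta^{+\xi_{k+1}}$.

Since $\pcf A_k\not\subseteq\kappa$, the set $A_k$ is unbounded in $\kappa$. Choose a cofinal $B\subseteq A_k$ of order type $\omega$. It consists of successors of singular cardinals, and $\kappa^+\notin\pcf B$ because $\pcf B\subseteq\Omega$. Given $\eta<\kappa$, Lemma \ref{cover}(2) provides $\tau^+\in B$ and $\nu\in(\eta,\tau)$ with $o(\nu)\ge\tau^+$. By $(*)$, $\tau^+\ge\nu^{+\xi_k+1}$.
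\end{proof}

The next lemma says that, away from $Z_{k+1}$, the set $Z_k$ is locally generated by fewer than $\delta_{k+1}$ cardinals.

\begin{lem}\label{local}
Let $k<n$ and $x\in Z_k\setminus Z_{k+1}$. Then there are an open $O\ni x$ and a set $c\subseteq A_k$ such that $|c|<\delta_{k+1}$ and $O\cap Z_k\subseteq\pcf c$.
\end{lem}

\begin{proof}
Since $\Omega$ is a regular space, there is an open $O\ni x$ with $\pcf O\cap Z_{k+1}=\emptyset$. Let $c=O\cap A_k$. As $A_k$ is dense in $Z_k$, we have $O\cap Z_k\subseteq\pcf c$. Suppose that $c$ has a subset $c'$ of order type $\delta_{k+1}$. Then $c'$ converges, so $(\sup c')^+\in\pcf O\cap A_{k+1}$. This contradicts the choice of $O$.
\end{proof}

\begin{cor}\label{step}
Let $k<n$, and let $B\subseteq Z_k$ be a convergent set of order type $\delta_{k+1}$ with supremum $\lambda$. Then either $\lambda^+\in Z_{k+1}$, or a final segment of $B$ is contained in $\pcf c$ for some $c\subseteq A_k$ with $|c|<\delta_{k+1}$. If $B$ is tame, then $\lambda^+\in Z_{k+1}$.
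\end{cor}

\begin{proof}
We have $\lambda^+\in Z_k$, and every neighborhood of $\lambda^+$ contains a final segment of $B$. Apply Lemma \ref{local}. A final segment of $B$ has cardinality $\delta_{k+1}$, so for tame $B$ the second alternative contradicts Lemma \ref{size}.
\end{proof}

\begin{defn}
A cardinal $\lambda\le\kappa^{+\zeta}$ has \emph{level} $k$ if $\lambda=\kappa^{+\beta+\xi_k}$ for some ordinal $\beta$. If $\lambda=\kappa^{+\beta+\xi_{k+1}}$, with $\beta$ least, then the \emph{ladder} of $\lambda$ is the sequence
\[
\lambda_i=\kappa^{+\beta+\xi_k\cdot(i+1)}\qquad(i<\delta_{k+1}).
\]
\end{defn}

The ladder is an increasing sequence of singular cardinals of level $k$ with limit $\lambda$. If $\lambda$ has level $0$, then $\lambda<\kappa^{+\zeta}$, so $\lambda^+\in Z_0$.

\begin{lem}\label{over}
If $\lambda$ has level $k$ and is overlapped, then $\lambda^+\in Z_k$.
\end{lem}

\begin{proof}
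We use induction on $k$; the case $k=0$ was just noted. Let $\lambda$ have level $k+1$ and be overlapped by $\alpha$. The members $\lambda_i>\alpha$ of its ladder are also overlapped by $\alpha$. So their successors form a subset of $Z_k$ of order type $\delta_{k+1}$. This set is tame by Corollary \ref{tame}(1), and Corollary \ref{step} gives $\lambda^+\in Z_{k+1}$.
\end{proof}

\begin{lem}\label{first}
Suppose that $\delta_1=\omega_1$. If $\lambda\in(\kappa,\kappa^{+\zeta}]$ is a cardinal of cofinality $\aleph_1$, then $\lambda^+\in Z_1$.
\end{lem}

\begin{proof}
By Corollary \ref{step} it suffices to find a tame $B\subseteq Z_0$ of order type $\omega_1$, cofinal in $\lambda$. If $\lambda$ is overlapped by $\alpha$, take any cofinal $\omega_1$-sequence of regular cardinals above $\alpha$ and $\kappa^+$. Otherwise Lemma \ref{club} gives a cofinal $\omega_1$-sequence of non-overlapped singular cardinals above $\kappa$, and we take their successors. In both cases $B$ is tame by Corollary \ref{tame}.
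\end{proof}

We can now prove a more precise form of Theorem \ref{A}.

\begin{thm}\label{precise}
Let $\kappa$ be a strong limit cardinal of cofinality $\aleph_0$. Assume $\SSH_{<\kappa}$ and $2^\kappa\ge\kappa^{+\omega_1^n}$, and let $1\le r\le n$. Consider the cardinals $\kappa^{+\beta+\omega_1^k}\le\kappa^{+\omega_1^n}$ with $k\ge r$.
\begin{itemize}
\item[(1)] If one of them is overlapped, then $R_\kappa(\omega_1^r)$ holds.
\item[(2)] If none of them is overlapped, then $R_\kappa(\omega_1^{n-r+1})$ holds.
\end{itemize}
\end{thm}

\begin{proof}
Take $\delta_1=\dots=\delta_n=\omega_1$. Part (1) follows from Lemmas \ref{over} and \ref{strength}, since $Z_k\subseteq Z_r$ for $k\ge r$.

For (2) we show by induction on $k\in[r,n]$ that $\lambda^+\in Z_{k-r+1}$ for every $\lambda$ of level $k$. The case $k=r$ is Lemma \ref{first}. Let $\lambda$ have level $k+1$. The members $\lambda_i$ of its ladder have level $k\ge r$, so they are not overlapped. By Corollary \ref{tame}(2) and the induction hypothesis, $\{\lambda_i^+\mid i<\omega_1\}$ is a tame subset of $Z_{k-r+1}$. By Corollary \ref{step}, $\lambda^+\in Z_{k-r+2}$.

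For $k=n$ we obtain $\kappa^{+\omega_1^n+1}\in Z_{n-r+1}$. Now apply Lemma \ref{strength}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Use Theorem \ref{precise} with $n=2\ell-1$ and $r=\ell$. Both cases give $R_\kappa(\omega_1^\ell)$.
\end{proof}

\begin{rem}
The case $r=1$ shows that no factor is lost as long as no cardinal of cofinality $\aleph_1$ in $(\kappa,\kappa^{+\omega_1^n}]$ is overlapped. So a measurable of $K$ in the gap can matter only if its order reaches across uncountably many cardinals of $V$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows by applying Theorem \ref{A} for every $\ell$. The inequalities $o(\alpha)\ge\alpha^{+\omega_1^n}$ remain true when the right side is computed in $K$. Working in $K$, choose an increasing sequence of cardinals $\alpha_n$ with $o(\alpha_n)\ge\alpha_n^{+\omega_1^n}$. Its supremum $\kappa'$ has cofinality $\aleph_0$ in $K$, and each set $\{\alpha<\kappa'\mid o(\alpha)\ge\alpha^{+\omega_1^n}\}$ is unbounded in it.

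Conversely, suppose that such a $\kappa'$ exists in $K$, and let $\xi<\omega_2^K$. By \cite[Theorem 2.3]{G1}, $K$ has a cofinality preserving extension with no new bounded subsets of $\kappa'$ in which $2^{\kappa'}\ge(\kappa')^{+\xi}$. There GCH holds below $\kappa'$. Our standing assumption does not affect the equiconsistency, since a strong cardinal is stronger than this hypothesis on $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $\xi=\delta_1\cdots\delta_m$. Put $n=m+1$ and $\delta_n=\omega_1$, so that $\lambda^*=\kappa^{+\zeta}$. Let $p\le m$ be the number of factors above $\omega_1$. By (P5), $\pp\lambda=\lambda^+$ for every singular $\lambda\le\lambda^*$ of uncountable cofinality. So every subset of $\Omega$ which is cofinal in such a $\lambda$ converges.

\begin{claim}\label{prefix}
If $\lambda$ has level $k\le p$, then $\lambda^+\in Z_k$.
\end{claim}

\begin{proof}
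We use induction on $k$. Let $\lambda$ have level $k+1\le p$, and suppose that $\lambda^+\notin Z_{k+1}$. The successors of the members of its ladder form a convergent subset of $Z_k$. By Corollary \ref{step}, a final segment of this set lies in $\pcf c$ for some $c\subseteq A_k$ with $|c|<\delta_{k+1}$. Put $\sigma=(|c|+\aleph_1)^+$. Then $\sigma\le\delta_{k+1}$, so there is $B\subseteq\pcf c\cap\lambda$ of order type $\sigma$. Let $\mu=\sup B$.

If $\mu$ is overlapped, then a final segment of $B$ is tame, contrary to Lemma \ref{size}. If it is not, then by Lemma \ref{club}, and since $\sigma\ge\aleph_2$, the set $B$ has $\sigma$ non-overlapped limit points of cofinality $\aleph_1$. Their successors belong to $\pcf c$ and form a tame set. This again contradicts Lemma \ref{size}.
\end{proof}

\begin{claim}\label{oneloss}
If $\lambda$ has level $k$ and $p\le k\le n$, then one of the following holds:
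\begin{itemize}
\item[(i)] $\lambda^+\in Z_k$;
\item[(ii)] $k>p$, $\lambda$ is not overlapped, and $\lambda^+\in Z_{k-1}$.
\end{itemize}
\end{claim}

\begin{proof}
For $k=p$ this is Claim \ref{prefix}. Let $\lambda$ have level $k+1>p$, with ladder $\langle\lambda_i\mid i<\omega_1\rangle$. If $\lambda$ is overlapped, then (i) holds by Lemma \ref{over}. So assume that it is not. We must show that $\lambda^+\in Z_k$.

If uncountably many $\lambda_i$ satisfy (i), then their successors form a convergent subset of the closed set $Z_k$, and so $\lambda^+\in Z_k$. Otherwise uncountably many $\lambda_i$ satisfy (ii). Then $k>p$, so $\delta_k=\omega_1$. The successors of these $\lambda_i$ form a subset of $Z_{k-1}$ of order type $\omega_1$, which is tame by Corollary \ref{tame}(2). Corollary \ref{step} gives $\lambda^+\in Z_k$.
\end{proof}

The cardinal $\lambda^*$ has level $m+1$. In either case of Claim \ref{oneloss} its successor lies in $Z_m$. By Lemma \ref{strength}, $R_\kappa(\xi)$ holds.
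\end{proof}

\section{Final Remarks and Open Questions}

The table collects the bounds obtained from $2^\kappa\ge\kappa^{+\gamma}$, where $\kappa$ is a strong limit cardinal of cofinality $\aleph_0$ and $\SSH_{<\kappa}$ holds. In the last two rows $\xi<\kappa$ is a kind. The upper bounds in the two exact rows are Theorems 2.3 and 2.6 of \cite{G1}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
gap & hypothesis above $\kappa$ & lower bound & \\
\hline
$\gamma=\omega_1^{2\ell-1}$ & none & $R_\kappa(\omega_1^\ell)$ & \\
\hline
$\omega_1^\omega\le\gamma<\omega_2$ & none & $R_\kappa(\omega_1^n)$ for all $n$ & exact\\
\hline
$\gamma=\xi\cdot\omega_1$ & $\SSH_{\le\kappa^{+\gamma}}$ & $R_\kappa(\xi)$ & \\
\hline
$\xi\cdot\omega_1^\omega\le\gamma<\xi\cdot\omega_2$ & $\SSH_{\le\kappa^{+\gamma}}$ & $R_\kappa(\xi\cdot\omega_1^n)$ for all $n$ & exact\\
\hline
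\end{tabular}
\end{center}

A counterexample at the gap $\omega_1^2$ would have to contain the following configuration.

\begin{prop}\label{last}
Let $\kappa$ be as above. Suppose that $2^\kappa\ge\kappa^{+\omega_1^2}$ and that $R_\kappa(\omega_1^2)$ fails. Then there is a countable $b\subseteq\{\kappa^{+\omega_1\cdot(i+1)+1}\mid i<\omega_1\}$ with $\max\pcf b>\kappa^{+\omega_1^2}$.
\end{prop}

\begin{proof}
Take $n=2$ and $\delta_1=\delta_2=\omega_1$ in Section 2. Let $B=\{\kappa^{+\omega_1\cdot(i+1)+1}\mid i<\omega_1\}$ and $x=\max\pcf B$, so that $x>\kappa^{+\omega_1^2}$. By Lemma \ref{first}, $B\subseteq Z_1$, and hence $x\in Z_1$. By Lemma \ref{strength}, $x\notin Z_2$. Lemma \ref{local} gives an open $O\ni x$ and a countable $c$ with $B\cap O\subseteq\pcf c$. Since $x\in\pcf(B\cap O)$, (P3) provides $b$.
\end{proof}

\noindent\textbf{Question 1.} Is the conclusion of Proposition \ref{last} consistent with the absence of an inner model with a strong cardinal?

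\medskip
A negative answer would give $R_\kappa(\omega_1^2)$ from the gap $\omega_1^2$. A positive answer would presumably require a construction like that of \cite{G4} combined with collapses.

\medskip
\noindent\textbf{Question 2.} Does the bound $\otp(\pcf a)<\omega_1^2$ of Theorem \ref{D} hold with no assumption at cofinality $\aleph_1$? Does Theorem \ref{C} hold assuming only $\SSH_{<\kappa}$?

\medskip
Among the powers of $\omega_1$, the first case of the latter question not covered by Theorem \ref{A} is whether $2^\kappa\ge\kappa^{+\omega_1^4}$ implies $R_\kappa(\omega_1^3)$.

\end{document}
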